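\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}
\newtheorem{conv}[thrm]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cvol}{cvol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Genus and volume of subvarieties through general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-connecting genus of a variety is the least genus of an irreducible curve through $p$ general points. We show that on an $n$-fold with sufficiently positive canonical bundle it is asymptotic to $(n-1)\,n!\,p/2$, and that the least canonical volume of a $k$-fold through $p$ general points is asymptotic to $(n-k)^{k}\,n!\,p$. This determines the range of the growth rate of the connecting genus, a problem posed by Chen, Lazarsfeld and Moretti.
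\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n \geq 2$. We write $g(X,p)$ for the least geometric genus of an irreducible curve through $p$ general points of $X$. This birational invariant is the $p$-connecting genus of \cite{clm26}. It vanishes when $X$ is rationally connected and grows linearly in $p$ when $\kappa(X) \geq 0$. Our aim is to compute the rate of growth.

\begin{defn}
The connecting ratio of $X$ is
\begin{equation*}
\rho(X) = \liminf_{p \to \infty} \frac{g(X,p)}{p}.
\end{equation*}
\end{defn}

Suppose that $\kappa(X) \geq 0$. Then \cite{aa03} shows that $g(X,p) \geq p$, and \cite[Theorem B]{clm26} improves this to $g(X,p) \geq (n-1)p-(n-2)$. Complete intersections of very ample divisors give a bound in the other direction (see Proposition \ref{upperbound}), so that
\begin{equation} \label{range}
n-1 \leq \rho(X) \leq \frac{(n-1)\,n!}{2}.
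\end{equation}
The two bounds agree only for surfaces. The lower one is attained by Calabi--Yau double covers of $\PP^{n}$ (\cite[Example 1.6]{clm26}). \cite[Problem 1.8]{clm26} expects that it is not always attained, and asks what the possibilities for $\rho(X)$ are.

We show that the upper bound in \eqref{range} is an equality whenever $K_{X}$ is positive enough. Positivity is measured by the birational invariant
\begin{equation*}
\sigma(X) = \sup \left\{ \frac{s}{m} \, \left| \, |mK_{X}| \textrm{ separates } s\textrm{-jets at some point of } X \right. \right\}.
\end{equation*}
It is positive exactly when $X$ has general type. When $K_{X}$ is ample it is the Seshadri constant of $K_{X}$ at a very general point.

\begin{thrm} \label{genusthrm}
Let $X$ be a smooth projective variety of general type of dimension $n \geq 3$. For every $p \geq 2$,
\begin{equation*}
g(X,p) - 1 \geq (p-1) \min \left\{ \frac{(n-1)\,n!}{2}, \ \frac{n-1}{2} + \frac{\sigma(X)}{8} \right\}.
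\end{equation*}
In particular, if $\sigma(X) \geq 4(n-1)\,n!$ then
\begin{equation*}
\lim_{p \to \infty} \frac{g(X,p)}{p} = \frac{(n-1)\,n!}{2}.
\end{equation*}
\end{thrm}

Thus both bounds in \eqref{range} are sharp in every dimension. The curves in Theorem \ref{genusthrm} may have arbitrary singularities.

\begin{exmple}
A smooth hypersurface $X \subset \PP^{n+1}$ of degree $d > n+2$ has $\sigma(X) \geq d-n-2$. Once $d$ is large its connecting ratio is therefore independent of $d$: it is $6$ for threefolds, $36$ for fourfolds and $240$ for fivefolds. This complements \cite[Theorem E]{clm26}, which finds the order of magnitude of $g(X,p)$ when $p$ is at most a constant times $d^{n+1}$.
\end{exmple}

In large dimension we can also fill in the interval \eqref{range}.

\begin{thrm} \label{doublethrm}
Let $n \geq 18$ and $b \geq n+1$. Let $X$ be the double cover of $\PP^{n}$ branched along a smooth hypersurface of degree $2b$. Then
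\begin{equation*}
\lim_{p \to \infty} \frac{g(X,p)}{p} = \min \left\{ \frac{n-1}{n+1}\,b, \ \frac{(n-1)\,n!}{2} \right\}.
\end{equation*}
In particular, every subinterval of length $1$ of $[n-1,(n-1)\,n!/2]$ contains the connecting ratio of an $n$-fold of general type.
\end{thrm}

For every $n \geq 3$ these double covers satisfy $\rho(X) \leq \frac{n-1}{n+1}b$ and $\sigma(X) \geq b-n-1$. So the threshold $4(n-1)\,n!$ in Theorem \ref{genusthrm} is optimal up to an absolute constant factor. We do not determine the exact set of connecting ratios, and the following question remains open.

\begin{ques}
Does $g(X,p)/p$ converge for every $X$? Can $\rho(X)$ be irrational?
\end{ques}

\bigskip

Our method applies to subvarieties of any dimension. The role of $2g-2$ is then played by the canonical volume, that is, the volume of the canonical bundle of a smooth model.

\begin{defn}
For $0<k<n$, the connecting volume $\cvol_{k}(X,p)$ is the infimum of the canonical volume of a very general member of a family of irreducible $k$-dimensional subvarieties passing through $p$ general points of $X$.
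\end{defn}

For $X$ of general type and $p$ large, \cite[Theorem F]{clm26} shows that $\cvol_{k}(X,p)/p$ lies between two positive constants depending on $X$ and $k$. When $K_{X}$ is positive enough we find both the leading term and the order of the next term.

\begin{thrm} \label{volthrm}
Let $X$ be a smooth projective variety of general type of dimension $n$ and let $0<k<n$. Set $\lambda = n(n-k)(n!/k!)^{1/k}$.
\begin{enumerate}
\item For every $p \geq 1$ we have
\begin{equation*}
\cvol_{k}(X,p) \geq \min\{1,\sigma(X)/\lambda\}^{k}\,(n-k)^{k}\,n!\,p.
\end{equation*}
\item If $\sigma(X)>\lambda$, there are constants $C_{1},C_{2}>0$ such that for every $p \geq 1$
\begin{equation*}
C_{1}\,p^{1-\frac{1}{n}} \leq \cvol_{k}(X,p) - (n-k)^{k}\,n!\,p \leq C_{2}\,p^{1-\frac{1}{n}}.
\end{equation*}
\end{enumerate}
\end{thrm}

All three theorems follow from one inequality, Theorem \ref{keythrm}. As in \cite{clm26}, we begin with the fact that a rank $r$ quotient $Q$ of the normal sheaf has at least $rp$ sections. We take $Q$ to be the quotient of minimal slope, reduce modulo a large prime, and tensor with a Frobenius pushforward from the ambient variety. The resulting sections are counted by their order of vanishing in the normal directions. Minimality of the slope confines the possible orders to a simplex, whose volume produces the factor $n!$.

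This count uses the canonical filtration of \cite{jrxy06} and \cite{sun08}, and the comparison between ordinary jets and Frobenius jets of \cite{ms14}. Related Frobenius counts have recently been used for other purposes: \cite{dh26} applies them to Hilbert functions of fat points, and \cite{deg26} estimates sections on Frobenius thickenings using the slopes of truncated symmetric powers. The second term in Theorem \ref{volthrm} (2) relies on the degree bound for cycles through general points of \cite{lehmann16}.

\section{Preliminaries}

We work over $\mathbb{C}$ except where positive characteristic is specified.

\begin{conv}
Throughout, $X$ is a smooth projective variety of dimension $n$, we have $0<k<n$, and $c=n-k$. The letter $p$ always counts points; primes are denoted by $\ell$. We write $t_{+} = \max\{t,0\}$, and $|u|$ for the sum of the coordinates of a vector $u$ with non-negative entries.
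\end{conv}

\subsection{Jets}

A line bundle $L$ separates $s$-jets at $x$ if $H^{0}(X,L) \to L \otimes \cO_{X}/\mathfrak{m}_{x}^{s+1}$ is surjective. This is an open condition on $x$. In any characteristic it implies that $L^{\otimes \nu}$ separates $\nu s$-jets at $x$, since each monomial of degree at most $\nu s$ in local coordinates is the leading term of a product of $\nu$ sections of $L$.

\subsection{Slopes} \label{slopesection}

Let $A$ be an ample divisor on a smooth projective $k$-fold $V$. The slope of a torsion-free sheaf $E$ is $c_{1}(E) \cdot A^{k-1}/\rk E$. We write $\mu_{\min}(E)$ for the slope of the last quotient in its Harder--Narasimhan filtration. We use the following standard facts in characteristic $0$.
\begin{itemize}
\item If $E$ is semistable, so is its restriction to a general complete intersection of $k-1$ members of $|tA|$ for $t \gg 0$ (\cite[Theorem 7.1.1]{hl10}).
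\item Tensor products of semistable bundles on a curve are semistable (\cite[Theorem 3.1.4]{hl10}). Thus $\mu_{\min}$ is additive under tensor products.
\item On a curve of genus $g$, a bundle with $\mu_{\min}>2g-2$ has no $H^{1}$, and a bundle with $\mu_{\min} \geq 2g$ is globally generated.
\item On a curve of genus $g$, a semistable bundle $E$ with slope in $[0,2g-2]$ satisfies Clifford's inequality $h^{0}(E) \leq \frac{1}{2}\deg E + \rk E$ (\cite[Theorem 2.1]{bgn97}).
\end{itemize}

\section{Connecting families}

We adopt the set-up of \cite{clm26}.

\begin{defn}
A family of $k$-folds on $X$ consists of a smooth irreducible variety $S$, a smooth projective morphism $\mathcal{V} \to S$ with connected $k$-dimensional fibers, and a morphism $\mathcal{V} \to X$ whose restriction $f: V \to X$ to a general fiber is birational onto its image. The family is $p$-connecting if the induced map $\mathcal{V}^{p}_{S} \to X^{p}$ from the $p$-fold fiber product is dominant.
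\end{defn}

The invariants $g(X,p)$ and $\cvol_{k}(X,p)$ are computed over all $p$-connecting families. Note that a general member of such a family meets any given dense open subset of $X$.

\subsection{Normal sheaves}

Let $V$ be a smooth projective $k$-fold and let $f: V \to X$ be generically finite onto its image. We let $N_{f}$ denote the quotient of $f^{*}T_{X}/T_{V}$ by its torsion subsheaf. It has rank $c$. The kernel of $f^{*}T_{X} \to N_{f}$ contains $T_{V}$ and has the same rank, so
\begin{equation} \label{adjunction}
K_{V} \sim f^{*}K_{X} + \det N_{f} + R \qquad \textrm{with } R \geq 0.
\end{equation}
In particular, for every ample divisor $A$ on $V$,
\begin{equation} \label{slopeadjunction}
K_{V} \cdot A^{k-1} \geq f^{*}K_{X} \cdot A^{k-1} + c\,\mu_{\min}(N_{f}).
\end{equation}

\begin{defn}
We say that $f$ is $p$-free if there are distinct points $v_{1},\ldots,v_{p} \in V$ at which $df$ is injective such that $H^{0}(V,N_{f}) \to \bigoplus_{i} N_{f}|_{v_{i}}$ is surjective.
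\end{defn}

If this holds for one $p$-tuple then it holds for a general one. If $\phi: V' \to V$ is a birational morphism from a smooth projective variety, then $f \circ \phi$ is again $p$-free, because the natural map $\phi^{*}N_{f} \to N_{f \circ \phi}$ is generically an isomorphism.

For curves the next statement is contained in \cite[Lemma 1.1]{clm26}, and the proof is the same in general.

\begin{lem} \label{freelem}
A general member of a $p$-connecting family is $p$-free.
\end{lem}

\begin{proof}
By generic smoothness, the differential of $\mathcal{V}^{p}_{S} \to X^{p}$ is surjective at a general point $(t;v_{1},\ldots,v_{p})$. Dividing by the tangent spaces to the fiber $V$ over $t$ gives a surjection $T_{t}S \to \bigoplus_{i} N_{f}|_{v_{i}}$. It factors through $H^{0}(V,N_{f})$, since the normal bundle of $V$ in $\mathcal{V}$ is $T_{t}S \otimes \cO_{V}$ and maps to $N_{f}$.
\end{proof}

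\subsection{Complete intersections}

Complete intersections are used in \cite{clm26} to obtain linear upper bounds. We record the constant.

\begin{prop} \label{upperbound}
For any $X$ we have $\cvol_{k}(X,p) \leq c^{k}\,n!\,p + O(p^{1-1/n})$ and $g(X,p) \leq \frac{1}{2}(n-1)\,n!\,p + O(p^{1-1/n})$.
\end{prop}

\begin{proof}
Fix a very ample divisor $H$ with $K_{X}+H$ ample. Let $t$ be the least positive integer with $h^{0}(X,tH) \geq p+c$, so that $t^{n}H^{n} = n!\,p+O(p^{1-1/n})$. Embed $X$ by $|tH|$. Consider the tuples $(\Lambda,x_{1},\ldots,x_{p})$ where the $x_{i} \in X$ are linearly independent and $\Lambda$ is a linear space of codimension $c$ containing them. These form a Grassmann bundle over a dense open subset of $X^{p}$, and so form an irreducible variety.

For general $\Lambda$ the section $V = \Lambda \cap X$ is a smooth connected $k$-fold spanning $\Lambda$, so it contains $p$ independent points. Thus the tuples for which $\Lambda \cap X$ is a smooth connected $k$-fold form a dense open subset, and these sections form a $p$-connecting family. Finally $K_{V}$ is ample and
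\begin{equation*}
K_{V}^{k} = (K_{X}+ctH)^{k} \cdot (tH)^{c} = c^{k}t^{n}H^{n} + O(t^{n-1}). \qedhere
\end{equation*}
\end{proof}

\section{The slope inequality}

This section bounds the number of points $p$ in terms of the minimal slope of the normal sheaf. We first prove two estimates for spaces of sections.

\subsection{The Frobenius filtration}

Let $\Bbbk$ be an algebraically closed field of characteristic $\ell>0$ and let $F$ denote the absolute Frobenius. For a vector bundle $G$, the truncated symmetric power $T^{j}G$ is the degree $j$ part of the quotient of $\Sym G$ by the ideal generated by $\ell$th powers of local sections of $G$. It has a local basis consisting of the monomials of degree $j$ with all exponents less than $\ell$. If $G' \subset G$ is a subbundle, so is $T^{j}G' \subset T^{j}G$. Symmetrization sends a monomial with exponent $\alpha$ to $\alpha!$ times the sum of its distinct orderings, and so identifies $T^{j}G$ with a subbundle of $G^{\otimes j}$ (see \cite[Section 3]{sun08}).

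\begin{lem} \label{frobeniuslem}
Let $f: U \to X$ be a generically unramified morphism of smooth irreducible varieties over $\Bbbk$ of dimensions $k$ and $n$. Suppose that $G \subset f^{*}\Omega_{X}$ is a subbundle which agrees with the kernel of $f^{*}\Omega_{X} \to \Omega_{U}$ at the generic point. Then for any vector bundle $E$ on $U$ and any line bundle $M$ on $X$,
\begin{equation*}
h^{0}(U,E \otimes f^{*}F_{*}M) \leq \sum_{j \geq 0} h^{0}(U,F^{*}E \otimes f^{*}M \otimes T^{j}G).
\end{equation*}
\end{lem}

\begin{proof}
We recall the canonical filtration of \cite[Theorem 3.7]{sun08}. Let $I$ be the kernel of the multiplication map $F^{*}F_{*}\cO_{X} \to \cO_{X}$. In \'etale coordinates $x_{1},\ldots,x_{n}$ we have
\begin{equation*}
F^{*}F_{*}\cO_{X} = \cO_{X}[\xi_{1},\ldots,\xi_{n}]/(\xi_{1}^{\ell},\ldots,\xi_{n}^{\ell}), \qquad \xi_{i} = 1 \otimes x_{i} - x_{i} \otimes 1,
\end{equation*}
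and $I$ is generated by the $\xi_{i}$. The subbundles $I^{j} \cdot F^{*}F_{*}M$ filter $F^{*}F_{*}M$ with quotients $M \otimes T^{j}\Omega_{X}$, where $\xi_{i}$ corresponds to $dx_{i}$.

Since $f$ commutes with $F$, pulling back sections gives a Frobenius-semilinear injection
\begin{equation*}
H^{0}(U,E \otimes f^{*}F_{*}M) \to H^{0}(U,F^{*}E \otimes f^{*}F^{*}F_{*}M).
\end{equation*}
Give the source the induced filtration. Its $j$th graded piece injects semilinearly into $H^{0}(U,F^{*}E \otimes f^{*}M \otimes T^{j}f^{*}\Omega_{X})$. As $\Bbbk$ is perfect, it suffices to show that the image consists of sections of the subbundle $F^{*}E \otimes f^{*}M \otimes T^{j}G$. This can be checked at the generic point of $U$.

Choose coordinates near a general point of $f(U)$ such that the closure of $f(U)$ is defined by $x_{k+1}=\ldots=x_{n}=0$, and set $y_{i} = f^{*}x_{i} \in \Bbbk(U)$. Then $y_{i}=0$ for $i>k$, the forms $dy_{1},\ldots,dy_{k}$ are a basis of $\Omega_{\Bbbk(U)}$, and $G$ is spanned by $dx_{k+1},\ldots,dx_{n}$. Trivialize $E$ and $M$. A section of $E \otimes f^{*}F_{*}M$ has components $\sum_{\alpha} u_{\alpha} \otimes x^{\alpha}$, where $u_{\alpha} \in \Bbbk(U)$ and $0 \leq \alpha_{i} < \ell$. The pullback of such a component is
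\begin{equation*}
\Phi = \sum_{\alpha} u_{\alpha}^{\ell}\,(y+\xi)^{\alpha}.
\end{equation*}
For $i \leq k$ let $\partial/\partial y_{i}$ act on the coefficients of this polynomial in $\xi$. It kills each $u_{\alpha}^{\ell}$, so $\partial\Phi/\partial y_{i} = \partial\Phi/\partial\xi_{i}$.

Suppose that $\Phi$ has no terms of degree less than $j$ in $\xi$, and let $\Phi_{j}$ be its part of degree $j$. Comparing terms of degree $j-1$ gives $\partial\Phi_{j}/\partial\xi_{i}=0$ for $i \leq k$. All exponents are less than $\ell$, so $\Phi_{j}$ involves only $\xi_{k+1},\ldots,\xi_{n}$, as required.
\end{proof}

\subsection{Expansion along a curve}

The second estimate is an elementary form of the Le Potier--Simpson bound (see \cite[Section 3.3]{hl10}). It holds over any algebraically closed field.

\begin{lem} \label{curvelem}
Let $U$ be a smooth irreducible $k$-fold. Let $C \subset U$ be a smooth connected projective curve whose normal bundle is a direct sum of $k-1$ line bundles of degree $a \geq 1$. Suppose that $W$ is a vector bundle on $U$ and $\theta$ is a real number such that $H^{0}(C,W|_{C} \otimes B)=0$ for every line bundle $B$ with $\theta+\deg B<0$. Then
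\begin{equation*}
h^{0}(U,W) \leq \rk W \cdot \frac{(\theta+ka)_{+}^{k}}{k!\,a^{k-1}}.
\end{equation*}
\end{lem}

\begin{proof}
Subtracting one point at a time shows that
\begin{equation*}
h^{0}(C,W|_{C} \otimes B) \leq \rk W \cdot (\theta+\deg B+1)_{+}
\end{equation*}
for every $B$. A non-zero section of $W$ vanishes to finite order along $C$, and $\mathcal{I}_{C}^{i}/\mathcal{I}_{C}^{i+1}$ is a sum of line bundles of degree $-ai$ indexed by the monomials of degree $i$ in $k-1$ variables. Thus
\begin{equation*}
\frac{h^{0}(U,W)}{\rk W} \leq \sum_{\beta \in \mathbb{Z}_{\geq 0}^{k-1}} (\theta+1-a|\beta|)_{+} \leq \int_{\mathbb{R}_{\geq 0}^{k-1}} (\theta+ka-a|z|)_{+}\,dz = \frac{(\theta+ka)_{+}^{k}}{k!\,a^{k-1}}. \qedhere
\end{equation*}
\end{proof}

\subsection{The main estimate}

We return to characteristic $0$. For $0<\tau \leq n$ let $w(\tau)$ be the volume of $\{u \in [0,1]^{n} \mid |u| \leq \tau\}$. We will only need the values $w(n)=1$ and $w(n/2)=1/2$.

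\begin{thrm} \label{keythrm}
Let $f: V \to X$ be a $p$-free morphism from a smooth projective $k$-fold, with $p \geq 1$, and let $A$ be an ample divisor on $V$. Let $L$ be a line bundle on $X$ which separates $s$-jets at a point of $f(V)$, with $s \geq 1$. Set
\begin{equation*}
\mu = \mu_{\min}(N_{f}), \qquad \delta = \frac{f^{*}L \cdot A^{k-1}}{s}.
\end{equation*}
Then $\mu,\delta \geq 0$, and for every $0<\tau \leq n$
\begin{equation*}
w(\tau)\,p \leq \frac{1}{k!\,(A^{k})^{k-1}} \int_{[0,1]^{c}} (\mu+\tau\delta-\mu|u|)_{+}^{k}\,du.
\end{equation*}
\end{thrm}

\begin{proof}
Write $N=N_{f}$. Let $Q$ be the last Harder--Narasimhan quotient of $N$ and let $r$ be its rank. Let $U \subset V$ be the open set where all the Harder--Narasimhan factors of $N$ are locally free; its complement has codimension at least $2$. Since $f$ is $p$-free, there are $rp$ sections of $Q$ whose values form a basis of $\bigoplus_{i} Q|_{v_{i}}$ for general points $v_{1},\ldots,v_{p} \in U$. In particular $Q$ is generically generated by sections, so $\mu \geq 0$. Also $\delta \geq 0$ because $f^{*}L$ has a non-zero section. We may assume that $df$ is injective at $v_{1}$ and that $L$ separates $s$-jets at $x=f(v_{1})$. On $U$ the dual $G=N^{\vee}$ is a subbundle of $f^{*}\Omega_{X}$ of rank $c$ which maps to zero in $\Omega_{U}$.

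The desired inequality is unchanged when $A$ is replaced by a multiple. So we may assume that a general complete intersection $C$ of $k-1$ members of $|A|$ is a smooth connected curve in $U$ on which the Harder--Narasimhan factors of $N$ remain semistable. (When $k=1$ we have $C=V$.) Then $\mu_{\min}(N|_{C})=\mu$ and $Q|_{C}$ is semistable of slope $\mu$. The normal bundle of $C$ is a sum of $k-1$ line bundles of degree $a=A^{k}$.

Fix $\epsilon>0$ and an integer $t$ with $t\epsilon \geq 2g(C)+1$. Choose line bundles $B_{1},B_{2}$ on $C$ of degrees $2g(C)-\lfloor t\mu \rfloor$ and $2g(C)-\lfloor -t\mu \rfloor$. By Section \ref{slopesection} the bundles $N|_{C}^{\otimes t} \otimes B_{1}$ and $(Q|_{C}^{\vee})^{\otimes t} \otimes B_{2}$ are globally generated. Dualizing, we obtain inclusions of subbundles
\begin{equation} \label{embeddings}
G|_{C}^{\otimes t} \subset B_{1}^{\oplus r_{1}}, \qquad Q|_{C}^{\otimes t} \subset B_{2}^{\oplus r_{2}},
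\end{equation}
where $\deg B_{1} \leq -t(\mu-\epsilon)$ and $\deg B_{2} \leq t(\mu+\epsilon)$.

We now spread out over a finitely generated subring of $\mathbb{C}$ the varieties $C \subset U$ and $X$, the map $f|_{U}$, the bundles $L$, $Q|_{U}$ and $G \subset f^{*}\Omega_{X}$, the points $v_{i}$, the chosen sections of $Q$, sections of $L$ generating the $s$-jets at $x$, the splitting of the normal bundle of $C$, and the inclusions \eqref{embeddings}. For every sufficiently large prime $\ell$ there is a geometric fiber of characteristic $\ell$ on which
\begin{itemize}
\item $f$ and $G$ satisfy the hypotheses of Lemma \ref{frobeniuslem}, and $C \subset U$ satisfies those of Lemma \ref{curvelem};
\item $h^{0}(U,Q) \geq rp$, and $L$ separates $s$-jets at $x$;
\item \eqref{embeddings} are inclusions of subbundles, and the degrees of $B_{1}$, $B_{2}$ and $f^{*}L|_{C}$ are unchanged.
\end{itemize}
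We work on such a fiber and keep the same notation. No semistability is needed there.

Set $\nu = \lceil \tau(\ell-1)/s \rceil$ and $M=L^{\otimes \nu}$. Let $R_{\ell}$ be the number of $\alpha \in \{0,\ldots,\ell-1\}^{n}$ with $|\alpha| \leq \tau(\ell-1)$. The fiber of $F_{*}M$ at $x$ is, up to the Frobenius twist of scalars, $M \otimes \cO_{X}/\mathfrak{m}_{x}^{[\ell]}$, where $\mathfrak{m}_{x}^{[\ell]}$ is generated by the $\ell$th powers of local coordinates. Since $M$ separates $\nu s$-jets, the image of $H^{0}(X,M)$ in this fiber has dimension at least $R_{\ell}$. We obtain a map $\cO_{U}^{\oplus R_{\ell}} \to f^{*}F_{*}M$ which is injective on the fiber at $v_{1}$, and hence injective. Tensoring with $Q$ and applying Lemma \ref{frobeniuslem} gives
\begin{equation} \label{count}
R_{\ell}\,rp \leq h^{0}(U,Q \otimes f^{*}F_{*}M) \leq \sum_{j} h^{0}(U,W_{j}),
\end{equation}
where $W_{j} = F^{*}Q \otimes f^{*}M \otimes T^{j}G$.

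Next we bound each term on the right. Put
\begin{equation*}
\theta_{j} = \ell(\mu+\epsilon) + \nu s\delta - j(\mu-\epsilon).
\end{equation*}
Let $B$ be a line bundle on $C$. Using $T^{j}G \subset G^{\otimes j}$ and \eqref{embeddings}, we can embed $(W_{j}|_{C} \otimes B)^{\otimes t}$ in a direct sum of copies of
\begin{equation*}
B_{2}^{\otimes \ell} \otimes B_{1}^{\otimes j} \otimes (f^{*}M|_{C} \otimes B)^{\otimes t}.
\end{equation*}
This line bundle has degree at most $t(\theta_{j}+\deg B)$. The $t$th tensor power of a non-zero section is non-zero, so $W_{j}|_{C} \otimes B$ has no sections when $\theta_{j}+\deg B<0$. Thus Lemma \ref{curvelem} applies to $W_{j}$ with $\theta=\theta_{j}$. The rank of $W_{j}$ is $r$ times the number of $\beta \in \{0,\ldots,\ell-1\}^{c}$ with $|\beta|=j$. Dividing \eqref{count} by $r\ell^{n}$, we find
\begin{equation*}
\frac{R_{\ell}}{\ell^{n}}\,p \leq \frac{1}{k!\,a^{k-1}} \cdot \frac{1}{\ell^{c}} \sum_{\beta \in \{0,\ldots,\ell-1\}^{c}} \left( \frac{\theta_{|\beta|}+ka}{\ell} \right)_{+}^{k}.
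\end{equation*}
As $\ell \to \infty$ we have $R_{\ell}/\ell^{n} \to w(\tau)$ and $\nu s/\ell \to \tau$, and the Riemann sums on the right converge. Hence
\begin{equation*}
w(\tau)\,p \leq \frac{1}{k!\,a^{k-1}} \int_{[0,1]^{c}} \bigl(\mu+\epsilon+\tau\delta-(\mu-\epsilon)|u|\bigr)_{+}^{k}\,du.
\end{equation*}
Letting $\epsilon \to 0$ finishes the proof.
\end{proof}

\begin{exmple}
A general complete intersection of $n-1$ hypersurfaces of degree $t$ in $\PP^{n}$ is $p$-free for $p=\binom{t+n}{n}-(n-1)$. Here $\mu=t^{n}$, and $L=\cO(1)$ gives $\delta=t^{n-1}$. For $\tau=n$ both sides of Theorem \ref{keythrm} are asymptotic to $t^{n}/n!$.
\end{exmple}

\section{Connecting volume}

We first put Theorem \ref{keythrm} in a linear form.

\begin{lem} \label{linearlem}
In the setting of Theorem \ref{keythrm},
\begin{equation*}
(n!\,p)^{\frac{1}{k}}\,(A^{k})^{\frac{k-1}{k}} \leq \mu + n\,(n!/k!)^{\frac{1}{k}}\,\delta.
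\end{equation*}
\end{lem}

\begin{proof}
Take $\tau=n$. We have $(\mu+n\delta-\mu|u|)_{+} \leq \mu(1-|u|)_{+}+n\delta$, and the integral of $(1-|u|)_{+}^{k}$ over $[0,1]^{c}$ is $k!/n!$. The triangle inequality in $L^{k}$ gives
\begin{equation*}
\bigl(k!\,(A^{k})^{k-1}\,p\bigr)^{1/k} \leq (k!/n!)^{1/k}\mu+n\delta. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{volthrm}]
Choose $m,s \geq 1$ such that $L=\cO_{X}(mK_{X})$ separates $s$-jets on a dense open set, and put $\sigma'=s/m$. Fix a very ample divisor $H$ and write $K_{X} \sim_{\mathbb{Q}} \eta H+D$ with $\eta>0$ and $D \geq 0$. Let $f: V \to X$ be a very general member of a $p$-connecting family. It is $p$-free by Lemma \ref{freelem}. Its image meets the locus where $L$ separates $s$-jets and is not contained in the support of $D$.

The divisor $f^{*}K_{X}$ is big and $\det N_{f}$ has a non-zero section, so $K_{V}$ is big by \eqref{adjunction}. By \cite{bchm10} $V$ has a canonical model. After passing to a higher model of $V$ we may write $K_{V}=P+E$, where $P$ is the pullback of the ample canonical class of the canonical model and $E$ is exceptional over it. Then
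\begin{equation*}
K_{V} \cdot P^{k-1} = P^{k} = \vol(K_{V})>0.
\end{equation*}

Let $A$ be an ample divisor on $V$. Set $\gamma = f^{*}K_{X} \cdot A^{k-1} \geq 0$, so that $\delta=\gamma/\sigma'$. By \eqref{slopeadjunction} and Lemma \ref{linearlem},
\begin{equation} \label{twoineq}
K_{V} \cdot A^{k-1} \geq c\mu+\gamma, \qquad c\mu+\frac{\lambda}{\sigma'}\gamma \geq c\,(n!\,p)^{\frac{1}{k}}(A^{k})^{\frac{k-1}{k}}.
\end{equation}

(1) Since $\mu$ and $\gamma$ are non-negative, \eqref{twoineq} yields
\begin{equation*}
K_{V} \cdot A^{k-1} \geq \min\{1,\sigma'/\lambda\}\,c\,(n!\,p)^{\frac{1}{k}}(A^{k})^{\frac{k-1}{k}}.
\end{equation*}
This inequality is homogeneous and continuous in $A$, so it holds for the nef class $P$. Thus $\vol(K_{V})^{1/k} \geq \min\{1,\sigma'/\lambda\}\,c\,(n!\,p)^{1/k}$. Now let $\sigma'$ tend to $\sigma(X)$.

(2) The upper bound is Proposition \ref{upperbound}. For the lower bound fix $\sigma'>\lambda$. Then \eqref{twoineq} yields
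\begin{equation*}
K_{V} \cdot A^{k-1} \geq c\,(n!\,p)^{\frac{1}{k}}(A^{k})^{\frac{k-1}{k}} + \eta'\,f^{*}H \cdot A^{k-1},
\end{equation*}
where $\eta'=(1-\lambda/\sigma')\eta>0$. Again we may replace $A$ by $P$. The Khovanskii--Teissier inequality (\cite[Theorem 1.6.1]{lazarsfeld04}) gives $f^{*}H \cdot P^{k-1} \geq ((f^{*}H)^{k})^{1/k}(P^{k})^{(k-1)/k}$, so
\begin{equation*}
\vol(K_{V})^{\frac{1}{k}} \geq c\,(n!\,p)^{\frac{1}{k}} + \eta'\,\bigl(H^{k} \cdot f(V)\bigr)^{\frac{1}{k}}.
\end{equation*}
By \cite[Proposition 5.1]{lehmann16} there is a constant $C_{0}$, depending only on $X$, $H$ and $k$, such that a family of effective $k$-cycles of $H$-degree $d$ through $p$ general points satisfies $p \leq C_{0}\,d^{n/c}$. Hence $H^{k} \cdot f(V) \geq (p/C_{0})^{c/n}$. Raise the last displayed inequality to the $k$th power and keep the first two terms of the binomial expansion. The first is $c^{k}\,n!\,p$. The second is at least a positive constant times $p^{1-1/n}$, since $\frac{k-1}{k}+\frac{c}{nk} = 1-\frac{1}{n}$.
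\end{proof}

\section{Connecting genus} \label{genussection}

For curves there is an a priori lower bound on the minimal slope, which lets us use Theorem \ref{keythrm} more efficiently. Suppose that $n \geq 3$ and $p \geq 2$, and set $q=p-1$. Given a $p$-free curve $f: C \to X$ and a line bundle $L$ as in Theorem \ref{keythrm}, we define the normalized slope and degree
\begin{equation*}
x = \frac{\mu_{\min}(N_{f})}{q}, \qquad y = \frac{\deg f^{*}L}{sq}.
\end{equation*}
Since $p>q$, Theorem \ref{keythrm} implies that
\begin{equation} \label{curvekey}
w(\tau) \leq \int_{[0,1]^{n-1}} (x+\tau y-x|u|)_{+}\,du.
\end{equation}

\begin{lem} \label{philem}
We have $x \geq 1$ and $y \geq \varphi(x)$, where
\begin{equation*}
\varphi(x) = \frac{(n!)^{1/n}\,x^{1-1/n}-x}{n}.
\end{equation*}
The function $\varphi$ is concave, $\varphi(n!)=0$, and $\varphi(1) \geq 1/4$.
\end{lem}

\begin{proof}
Let $Q$ be the last Harder--Narasimhan quotient of $N_{f}$, of rank $r$. For general $v_{1},\ldots,v_{p}$ there are $r$ sections of $Q$ which vanish at $v_{1},\ldots,v_{q}$ and form a basis at $v_{p}$. Taking their determinant shows that
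\begin{equation} \label{detsection}
H^{0}\bigl(C,(\det Q)(-rv_{1}-\ldots-rv_{q})\bigr) \neq 0.
\end{equation}
Thus $x \geq 1$. Now take $\tau=n$ in \eqref{curvekey} and enlarge the domain of integration to $\mathbb{R}_{\geq 0}^{n-1}$. We obtain $n!\,x^{n-1} \leq (x+ny)^{n}$, which says that $y \geq \varphi(x)$.

The first two properties of $\varphi$ are clear. The third is the inequality $n! \geq (1+n/4)^{n}$. It follows from $n! \geq (n/e)^{n}$ for $n \geq 9$ and is checked directly for $3 \leq n \leq 8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genusthrm}]
Suppose that $L=\cO_{X}(mK_{X})$ separates $s$-jets on a dense open set, with $s \geq 1$, and put $\sigma'=s/m$. Let $f: C \to X$ be a general member of a $p$-connecting family of curves of genus $g$. By \eqref{slopeadjunction},
\begin{equation*}
\frac{2g-2}{q} \geq (n-1)x+\sigma' y.
\end{equation*}
If $x \geq n!$ the right side is at least $(n-1)\,n!$. Otherwise $x \in [1,n!]$, and the right side is at least $(n-1)x+\sigma'\varphi(x)$. This concave function attains its minimum on $[1,n!]$ at an endpoint. In either case
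\begin{equation*}
\frac{2g-2}{q} \geq \min\left\{ (n-1)\,n!, \ n-1+\frac{\sigma'}{4} \right\}.
\end{equation*}
Letting $\sigma'$ tend to $\sigma(X)$ proves the first statement. The second follows from Proposition \ref{upperbound}.
\end{proof}

\section{Double covers}

In this section we prove Theorem \ref{doublethrm}. We assume that $n \geq 18$ and keep the notation of Section \ref{genussection}.

\subsection{Two estimates for curves}

When $x$ is small, the choice $\tau=n/2$ improves on Lemma \ref{philem}.

\begin{lem} \label{regionlem}
The normalized slope and degree of a $p$-free curve satisfy:
\begin{enumerate}
\item if $2 \leq x \leq 3$ then $y \geq 3/2$;
\item if $x \geq 3$ then $y \geq 2(n!-x)/(n!-2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J(x,y)$ be the integral in \eqref{curvekey} for $\tau=n/2$. It is a convex function of $(x,y)$ and is non-decreasing in $y$. For our curve $J(x,y) \geq 1/2$.

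The function $Z=\frac{n-1}{2}-|u|$ on $[0,1]^{n-1}$ is symmetrically distributed with variance $(n-1)/12$, so $\int Z_{+}^{2} = (n-1)/24$. For $z>0$ we have $(Z-z)_{+} \leq Z_{+}^{2}/(4z)$. Taking $z=((n-3)x-ny)/(2x)$ gives
\begin{equation*}
J(x,y) = x\int (Z-z)_{+}\,du \leq \frac{(n-1)\,x^{2}}{48\,((n-3)x-ny)}
\end{equation*}
whenever $x$ and $z$ are positive. In particular
\begin{equation*}
J(2,\tfrac{3}{2}) \leq \frac{n-1}{6(n-12)}, \quad J(3,2) \leq \frac{3(n-1)}{16(n-9)}, \quad J(8,2) \leq \frac{2(n-1)}{9(n-4)}.
\end{equation*}
All three numbers are less than $1/2$ for $n \geq 18$. Convexity and monotonicity now give (1), and show that $y \geq 2$ when $3 \leq x \leq 8$. This proves (2) for $x \leq 8$.

Stirling's inequality gives $n! \geq 8(n/e)^{n}$, so $\varphi(8) \geq 8/e-8/n \geq 2$. For $8 \leq x \leq n!$, Lemma \ref{philem} then shows that $y \geq \varphi(x) \geq 2(n!-x)/(n!-8)$, which implies (2). For $x>n!$ there is nothing to prove.
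\end{proof}

\begin{lem} \label{castelnuovolem}
Let $f: C \to X$ be a $p$-free curve of genus $g$ with $p \geq 3$ and $2 \leq x<3$. Suppose that $C$ is birational to a curve of degree at most $2q$ in a projective space. Then
\begin{equation*}
g \leq (2x-3)(n-1)q+2.
\end{equation*}
\end{lem}

\begin{proof}
Let $Q$ and $r$ be as in \eqref{detsection} and set $h=rq$, so that $2 \leq h \leq (n-1)q$. In characteristic $0$ a linear series has vanishing sequence $0,1,2,\ldots$ at a general point. As in the proof of \cite[Theorem 1.2]{clm26}, it follows from \eqref{detsection} that $h^{0}(\det Q) \geq h+1$. Since $\det Q$ has degree $xh \leq 3h-1$, the map $\psi$ defined by the moving part of $|\det Q|$ has degree $1$ or $2$ onto its image.

Castelnuovo's bound (\cite[Chapter III]{acgh85}) says that a non-degenerate integral curve of degree $d'$ in a projective space of dimension at least $h$ has geometric genus at most $\sum_{j \geq 1}(d'-1-j(h-1))_{+}$. If $\psi$ is birational, this gives
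\begin{equation*}
g \leq (xh-h)+(xh-2h+1)+1 = (2x-3)h+2.
\end{equation*}
If $\psi$ has degree $2$, its image $C'$ has degree at most $xh/2 \leq 2h-1$, and hence geometric genus $g' \leq xh/2-h$. By hypothesis $\mathbb{C}(C)$ is generated by functions of degree at most $2q$, and one of these lies outside $\mathbb{C}(C')$. The Castelnuovo--Severi inequality, applied to this function and $\psi$, gives $g \leq 2g'+2q-1 \leq (x-2)h+2q$. Both bounds are at most $(2x-3)(n-1)q+2$.
\end{proof}

\subsection{The connecting ratio of a double cover}

\begin{proof}[Proof of Theorem \ref{doublethrm}]
Let $\pi: X \to \PP^{n}$ be the covering map and let $H=\pi^{*}\cO(1)$. Then $K_{X}=\beta H$ with $\beta=b-n-1 \geq 0$, and $H$ separates $1$-jets wherever $\pi$ is \'etale. Set
\begin{equation*}
y_{0} = \frac{2(n-1)}{n+1}, \qquad \Theta = \min\{by_{0},\,(n-1)\,n!\},
\end{equation*}
and note that $by_{0}=\beta y_{0}+2(n-1)$. We must show that $g(X,p)/p \to \Theta/2$.

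By \cite[Example 1.6]{clm26}, the preimages of general rational curves of degree $t \geq n$ have genus $bt-1$ and connect $\lfloor ((n+1)t+n-3)/(n-1) \rfloor$ general points. Together with Proposition \ref{upperbound} this gives $\limsup g(X,p)/p \leq \Theta/2$.

Conversely, let $f: C \to X$ be a general member of a $p$-connecting family of genus $g$ with $p \geq 3$. We show that $2g \geq \Theta q$. Define $x$ and $y$ using $L=H$ and $s=1$. Since $\kappa(X) \geq 0$, \cite[Theorem 1.2]{clm26} gives
\begin{equation*}
2g-2 \geq 2(n-1)q+\deg f^{*}K_{X} = (2(n-1)+\beta y)q.
\end{equation*}
This suffices if $y \geq y_{0}$, so we assume that $y<y_{0}$. In particular $y<2$. The map $\pi \circ f$ has degree $1$ or $2$ onto its image, and we treat the two cases in turn.

\medskip

First suppose that the degree is $2$. Let $\Gamma$ be the normalization of the image, $g'$ its genus, and $N'$ the normal sheaf of $\Gamma \to \PP^{n}$. After shrinking the base, the curves $\Gamma$ form a $p$-connecting family on $\PP^{n}$, so $\Gamma \to \PP^{n}$ is $p$-free. Let $x'$ be its normalized slope. Its normalized degree with respect to $\cO(1)$ is $y/2<1$. By \eqref{adjunction},
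\begin{equation} \label{gammadegree}
(n-1)x'q \leq \deg N' \leq 2g'-2+\tfrac{1}{2}(n+1)yq < 2g'-2+(n-1)q.
\end{equation}
If $x'q>2g'-2$ then $H^{1}(N')=0$, and Riemann--Roch gives
\begin{equation*}
h^{0}(N') < (n-1)q+(n-3)(1-g') < (n-1)p,
\end{equation*}
contradicting $p$-freeness. So Clifford's inequality applies to the last Harder--Narasimhan quotient of $N'$. It gives $p \leq x'q/2+1$, that is, $x' \geq 2$. Since $y/2<1$, Lemma \ref{regionlem} forces $x'>n!/2+1$. By Riemann--Hurwitz and \eqref{gammadegree},
\begin{equation*}
2g-2 \geq 2(2g'-2) > 2(n-1)(x'-1)q > (n-1)\,n!\,q \geq \Theta q.
\end{equation*}

\medskip

Next suppose that $\pi \circ f$ is birational onto its image. By \eqref{slopeadjunction},
\begin{equation} \label{doubleadjunction}
2g-2 \geq (\beta y+(n-1)x)q.
\end{equation}
In particular $xq \leq 2g-2$, and Clifford's inequality again gives $x \geq 2$. If $x \geq n!$ we are done. If $3 \leq x<n!$, write $x=2t+(1-t)\,n!$ with $0<t<1$. Lemma \ref{regionlem} (2) gives $y \geq 2t \geq ty_{0}$, so
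\begin{equation*}
\beta y+(n-1)x \geq t\,by_{0}+(1-t)(n-1)\,n! \geq \Theta.
\end{equation*}

Finally suppose that $2 \leq x<3$. The image of $C$ in $\PP^{n}$ has degree $yq<2q$, so Lemma \ref{castelnuovolem} gives $(n-1)xq \geq \frac{1}{2}(g-2)+\frac{3}{2}(n-1)q$. Substituting this in \eqref{doubleadjunction} yields
\begin{equation*}
2g \geq \left( \tfrac{4}{3}\beta y+2(n-1) \right) q.
\end{equation*}
By Lemma \ref{regionlem} (1) we have $\frac{4}{3}y \geq 2>y_{0}$, and so $2g \geq by_{0}q \geq \Theta q$.
\end{proof}

\end{document}
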